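# A short proof of the smooth classification of Cartan actions of higher rank semisimple Lie groups and their lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a connected semisimple Lie group whose simple factors all have real rank at least two. We give a short proof of the theorems of Goetze and Spatzier that volume-preserving trellised Anosov actions of $G$, and volume-preserving Cartan actions of its lattices, are $C^\infty$ conjugate to affine algebraic actions, up to finite covers and finite index. Their assumptions of multiplicity freeness and of real rank at least three are not needed.

## 1. Introduction

An Anosov diffeomorphism can be perturbed so that it is not smoothly conjugate to any algebraic model. Anosov actions of higher rank semisimple groups and their lattices behave differently, and Hurder conjectured that for lattices they are all of algebraic origin [8]. He singled out the *Cartan* and the *trellised* actions, in which an abelian subgroup preserves a splitting of the tangent bundle into lines (Definitions 3.1 and 3.3). Goetze and Spatzier classified such actions in the presence of an invariant volume [7]. Their proof builds transitive isometry groups on leaves and on unions of leaves. It then applies the work of Montgomery and Zippin on Hilbert's fifth problem, nonstationary linearization, and Journé's lemma. We give a proof which uses none of these.

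Throughout, manifolds are connected and actions are $C^\infty$. The models are the following.

*Definition* 1.1. Let $L$ be a connected, simply connected Lie group and $\Lambda\subset L$ a cocompact lattice. An action on $L/\Lambda$ is *affine algebraic* if each of its elements lifts to a diffeomorphism of $L$ preserving the space of right invariant vector fields.

**THEOREM 1.2.** *Let $G$ be a connected semisimple Lie group whose simple factors all have real rank at least two, and let $A\subset G$ be a maximal $\mathbb R$-split Cartan subgroup. Let $\rho$ be an Anosov action of $G$ on a closed manifold $M$ which preserves a smooth volume and is trellised with respect to $A$. Then the lift of $\rho$ to some finite cover of $M$ is $C^\infty$ conjugate to an affine algebraic action.*

This contains Theorem 1.2 and Corollary 1.4 of [7]. There the action is also assumed to be multiplicity free, and either the rank is at least three or the action is Cartan. The condition on the simple factors is not repeated in those two statements, but it is part of their hypotheses: multiplicity freeness is defined [7, Def. 3.3] through the representation provided by [7, Th. 3.1], which assumes that condition. As in [7, Th. 3.1], the group may have to be replaced by a finite cover.

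**THEOREM 1.3.** *Let $G$ be as above and $\Gamma\subset G$ a lattice. Let $\rho$ be a Cartan action of $\Gamma$ on a closed manifold $M$ which preserves a smooth volume. Then the action of a finite index subgroup lifts to a finite cover $M'$, where it is $C^\infty$ conjugate to the standard action by automorphisms on the nilmanifold $L/\pi_1(M')$. Here $L$ is the Malcev completion of $\pi_1(M')$.*

This is Theorem 1.5 of [7].

The approach through abelian subgroups has since been carried much further by Kalinin and Spatzier [11], Spatzier and Vinhage [20], and Damjanović, Spatzier, Vinhage and Xu [3]. The last paper treats a far larger class of $G$ actions, by showing that a free product of leafwise groups acts through a Lie group.

The work closest to ours is that of Lee and Maldonado [13], who classify all volume-preserving Anosov actions of lattices in higher rank simple groups. They construct an invariant Hölder connection on $TM$ from cocycle superrigidity. Using its parallel transport, they show that the superrigidity reduction of the frame bundle is Lipschitz, and then $C^1$. Sections 2.2 and 2.3 follow the same scheme, and the priority for it is theirs. Their Lipschitz estimate rescales curves in the direction of a primitive weight. They go on to construct a flat connection and a conjugacy of class $C^{2+\text{Hölder}}$. They obtain $C^\infty$ regularity from the smooth rigidity arguments of [2], [4] and [18].

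Three points appear to be new here.

1. We obtain the Lipschitz estimate by showing that a single matrix occurs as a parallel transport from every point, and then taking its powers (Lemma 2.9). This works for every weight, zero included, for every vector bundle with a Hölder equivariant framing, and for $G$ and $\Gamma$ alike.
2. Since the bundle is arbitrary, the $C^1$ result can be applied to its bundle of $1$-jets. Smoothness follows by an induction of a few lines (Section 2.4), with no further regularity theory.
3. A trellis yields a Hölder equivariant framing directly, by Mautner's lemma (Proposition 3.2). This replaces the use of topological superrigidity and Hölder algebraic hulls in [6], and removes the multiplicity assumption.

Several older ideas also enter. The use of an element in the kernel of a weight is due to Katok (see [12], [7], and recently [19]). Applying superrigidity to jets goes back to Zimmer [21]. A continuous framing for Cartan lattice actions was found by Qian [16], and the passage from a smooth framing to a homogeneous space is an argument of Margulis and Qian (see [16]). We include proofs of these steps. The only rigidity theorem we quote is cocycle superrigidity.

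In Section 2 we prove that Hölder equivariant framings are smooth. In Section 3 we construct such framings and deduce the two theorems.

## 2. Smoothness of equivariant framings

2.1. *Preliminaries.* We use the definition of an Anosov action given in [6, §2.1].

*Definition* 2.1. A locally free action of a Lie group $H$, possibly discrete, on a closed manifold $M$ is *Anosov* if some $f\in H$ preserves a continuous splitting $TM=E^-\oplus T\mathcal O\oplus E^+$, where $T\mathcal O$ is tangent to the orbits, $f$ contracts $E^-$ exponentially, and $f^{-1}$ contracts $E^+$ exponentially.

No domination over $T\mathcal O$ is required. In [7] the action is only called locally faithful. For a volume-preserving $G$ action whose orbits form a foliation this is equivalent, since the isotropy algebras are then ideals by the Borel density theorem [21, §3.2].

For the rest of this section, $G$ is as in Theorem 1.2 and is simply connected, and $H$ is either $G$ or a lattice in $G$. We fix an Anosov action of $H$ on $M$ preserving a smooth probability volume $\mu$. Representations are continuous and, unless called unitary, real and finite dimensional. In such a representation $A$ is simultaneously diagonalizable with positive eigenvalues. Its common eigenvectors are the *weight vectors*.

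*Definition* 2.2. An *$H$-bundle* is a $C^\infty$ vector bundle $E\to M$ with a $C^\infty$ action of $H$ by vector bundle automorphisms covering the action on $M$. An *equivariant framing* of $E$ consists of a representation $\sigma:G\to \mathrm{GL}(W)$ and linear isomorphisms $\psi(x):W\to E_x$ such that
$$h\,\psi(x)=\psi(hx)\,\sigma(h)\qquad(h\in H,\ x\in M).$$

The main result of this section is the following.

**THEOREM 2.3.** *Suppose that $TM$ has a Hölder equivariant framing. Then every Hölder equivariant framing of every $H$-bundle is $C^\infty$.*

The proof has three steps. We find an invariant Hölder connection on the bundle, we use it to differentiate the framing once, and we pass to jets. We first collect three known tools, beginning with Zimmer's cocycle superrigidity theorem in the form given by Fisher and Margulis [5, Ths. 1.4 and 1.5].

**THEOREM 2.4.** *Let $H$ act ergodically on a standard probability space $S$, preserving the measure. Let $J$ be the general linear or the affine group of a finite dimensional real vector space $U$. Let $\alpha:H\times S\to J$ be a Borel cocycle with relatively compact image on $Q\times S$ for each compact $Q\subset H$. Then there exist a measurable map $b:S\to J$, a continuous homomorphism $\pi:G\to J$, a compact subgroup $K\subset J$ commuting with $\pi(G)$, and a cocycle $\kappa:H\times S\to K$ such that*
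$$\alpha(h,x)=b(hx)\,\pi(h)\,\kappa(h,x)\,b(x)^{-1}$$
*for each $h$ and almost every $x$.*

When $J$ is the affine group, $\pi(G)$ has a fixed point in $U$ by complete reducibility. The compact group $K$ preserves the affine subspace of such points, so it fixes one of them, say $p$. Then $u(x)=b(x)p$ is a measurable solution of
$$u(hx)=\alpha(h,x)\,u(x). \tag{1}$$

The second tool is a version of Livšic's regularity theorem [14]; compare [6, §2]. It holds for a volume-preserving Anosov action of any Lie group $H$, and we shall also use it for $H=\mathbb Z$.

**LEMMA 2.5.** *Let $\tau$ be a representation of $H$ on $U$, and let $c:H\times M\to U$ be locally Hölder. Suppose that a measurable map $u:M\to U$ satisfies*
$$u(hx)=\tau(h)u(x)+c(h,x)$$
*for each $h$ and almost every $x$. Then $u$ agrees almost everywhere with a Hölder map. In particular, the action is ergodic.*

*Proof.* Let $f$ be as in Definition 2.1. On $T\mathcal O$ its derivative is $\operatorname{Ad}f$. Let $\mathfrak h^0$ be the sum of the generalized eigenspaces of $\operatorname{Ad}f$ with eigenvalues of modulus one. Adding the other generalized eigenspaces to $E^\pm$, we see that $f$ is partially hyperbolic with center spanned by $\mathfrak h^0$. Its stable and unstable foliations have uniformly $C^1$ leaves and are absolutely continuous [1], [15].

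We first find a conull set $\Omega$ and constants $C,\theta>0$ such that
$$|u(x)-u(y)|\le C\,d(x,y)^\theta \tag{2}$$
whenever $x,y\in\Omega$ lie on one local stable or unstable leaf. Put $T=\tau(f)$ and $c_f=c(f,\cdot)$. We use only the equation for $f$, so we may split $U$ according to the moduli of the eigenvalues of $T$.

If all these moduli exceed one, then $u'=-\sum_{k\ge0}T^{-k-1}c_f\circ f^k$ is Hölder and $(u-u')\circ f=T(u-u')$. Hence $u=u'$ almost everywhere by Poincaré recurrence. If all are less than one, use $f^{-1}$.

Suppose that all equal one. For $y$ on the local stable leaf of $x$, put
$$\delta(x,y)=u(x)-u(y)+\sum_{k\ge0}T^{-k-1}\bigl(c_f(f^kx)-c_f(f^ky)\bigr).$$
The series is $O(d(x,y)^\theta)$, since $\|T^{-k}\|$ grows at most polynomially. For $x,y$ in a conull set we have $\delta(f^kx,f^ky)=T^k\delta(x,y)$.

By Lusin's theorem, $u$ is continuous on compact sets $Q_1\subset Q_2\subset\cdots$ with $\mu(Q_j)\to1$. By Birkhoff's theorem, almost every point visits $Q_j$ with frequency greater than $1/2$ for all large $j$. Two such points $x,y$ visit some $Q_j$ simultaneously infinitely often, so $T^k\delta(x,y)\to0$ along a subsequence. The Jordan form of $T$ shows that this forces $\delta(x,y)=0$. The same argument for $f^{-1}$ completes the proof of (2).

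We now add the center directions. Note that $c(e,\cdot)=0$. By Fubini's theorem, almost every $x'\in\Omega$ has the following property: for almost every small $Y\in\mathfrak h^0$, the point $\exp(Y)x'$ lies in $\Omega$ and
$$|u(\exp(Y)x')-u(x')|\le C(1+|u(x')|)\,|Y|^\theta .$$
By absolute continuity, for almost every $x\in\Omega$ this property holds for almost every $x'$ on the local unstable leaf of $x$. As $x'$ and $Y$ vary, the points $\exp(Y)x'$ parametrize a $C^1$ transversal to the stable foliation.

By absolute continuity again, almost every $y$ in a ball of fixed radius about $x$ lies in $\Omega$ and on the local stable leaf of one of the good points $\exp(Y)x'$. The three legs from $x$ to $y$ have length $O(d(x,y))$ by uniform transversality. Thus, with a larger $C$,
$$|u(y)-u(x)|\le C(1+|u(x)|)\,d(x,y)^\theta .$$
Finitely many such balls cover $M$, so $u$ is essentially bounded. Comparing two nearby points $x$ through a common $y$ now shows that $u$ is Hölder on a conull set.

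For ergodicity, apply the result to the indicator function of an invariant set. □

The third tool combines Mautner's lemma with recurrence. Call $a\in A$ *full* if $\log a$ has a nonzero component in every simple ideal of the Lie algebra of $G$.

**LEMMA 2.6.** *Let $a\in A$ be full, and let $\tau$ be a representation of $G$ on $U$.*

1. *In a unitary representation of $G$, every vector fixed by $a$ is fixed by $G$.*
2. *Let $F$ be a Borel map from $G\times M$ to the space of nonempty compact subsets of $U$. If $F(gh^{-1},hx)=F(g,x)$ for $h\in H$ and $F(ag,x)=\tau(a)F(g,x)$, then $F$ is constant almost everywhere.*
3. *A Borel map $B:M\to U$ with $B(hx)=\tau(h)B(x)$ for $h\in H$ is constant almost everywhere.*

*Proof.* Let $av=v$. If $a^kga^{-k}\to e$ as $k\to+\infty$ or as $k\to-\infty$, then $\|gv-v\|=\|a^kga^{-k}v-v\|\to0$, so $gv=v$. Such $g$ generate $G$, because the eigenspaces of $\operatorname{Ad}a$ with eigenvalue different from $1$ generate an ideal which meets every simple ideal. This proves the first assertion.

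The map $F$ descends to $X=(G\times M)/H$, which is $M$ if $H=G$ and is the suspension otherwise. The action of $G$ on $X$ preserves a probability measure and is ergodic by Lemma 2.5. So $a$ is ergodic, by the first assertion. For almost every $z\in X$, Poincaré recurrence shows that the sets $\tau(a)^kF(z)=F(a^kz)$ stay bounded along a sequence $k\to+\infty$ and along a sequence $k\to-\infty$. Since $\tau(a)$ is diagonalizable with positive eigenvalues, it fixes $F(z)$ pointwise. Hence $F$ is $a$-invariant, and so constant, almost everywhere.

For the third assertion, take $F(g,x)=\{\tau(g)B(x)\}$. □

2.2. *Invariant connections.* From now on, $\varphi(x):V\to T_xM$ is a Hölder equivariant framing of $TM$ with representation $\pi$. Also, $\psi(x):W\to E_x$ is a Hölder equivariant framing of an $H$-bundle $E$ with representation $\sigma$. Let $\tau$ be the resulting representation of $G$ on $U=\operatorname{Hom}(V,\operatorname{End}W)$. We call a connection Hölder if its Christoffel symbols in smooth trivializations are Hölder.

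**PROPOSITION 2.7.** *The bundle $E$ has an $H$-invariant Hölder connection $\nabla$.*

*Proof.* Fix a smooth connection $\nabla^0$ on $E$. Any other connection differs from it by a section of $\operatorname{Hom}(TM,\operatorname{End}E)$, which the framings identify with a map $u:M\to U$. In these coordinates $H$ acts on connections through the affine cocycle
$$\alpha(h,x)u=\tau(h)u+c(h,x),$$
where $c(h,x)$ represents the tensor $h_*\nabla^0-\nabla^0$ at $hx$. This tensor is smooth in $(h,x)$, so $c$ is locally Hölder. Invariance of the connection is Equation (1). That equation has a measurable solution, which is Hölder by Lemma 2.5. By continuity the equation then holds everywhere. □

2.3. *Parallel transport in the weight directions.* Our next aim is the following.

**PROPOSITION 2.8.** *The framing $\psi$ is $C^1$, with Hölder derivative.*

For $v\in V$, let $X_v$ be the vector field $x\mapsto\varphi(x)v$. Let $\eta:[0,1]\to M$ be an integral curve of $X_v$ with $\eta(0)=x$. Parallel transport along $\eta$, read in the frames $\psi(\eta(0))$ and $\psi(\eta(1))$, is an element of $\mathrm{GL}(W)$. Let $\mathcal P(x,v)$ be the set of elements obtained in this way. It is nonempty by Peano's theorem. We do not need the integral curve to be unique.

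Suppose that $(x_j,v_j)\to(x,v)$ and $P_j\in\mathcal P(x_j,v_j)$. By the Arzelà–Ascoli theorem, a subsequence of the corresponding curves converges uniformly, and hence in $C^1$, to an integral curve of $X_v$. So a subsequence of the $P_j$ converges to an element of $\mathcal P(x,v)$. Thus $\mathcal P$ has compact values and is upper semicontinuous. In particular, it is Borel.

Fix norms on $V$ and $W$. Since $\mathcal P(x,0)=\{I\}$ and $M$ is compact, there is $\varepsilon>0$ such that
$$\|P-I\|\le\tfrac12\quad\text{whenever } P\in\mathcal P(x,v) \text{ and } |v|\le\varepsilon. \tag{3}$$

**LEMMA 2.9.** *Let $w\in V$ be a weight vector with $0<|w|\le\varepsilon$. Then there is a $P$ which belongs to $\mathcal P(x,w)$ for every $x\in M$, and it satisfies $\|P-I\|\le 2|w|/\varepsilon$.*

*Proof.* Each simple factor has rank at least two, so it meets the kernel of the weight of $w$ nontrivially. Hence there is a full $a\in A$ with $\pi(a)w=w$. Invariance of $\nabla$ gives
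$$\mathcal P(hx,\pi(h)v)=\sigma(h)\,\mathcal P(x,v)\,\sigma(h)^{-1}.$$
It follows that
$$F(g,x)=\sigma(g)\,\mathcal P\bigl(x,\pi(g)^{-1}w\bigr)\,\sigma(g)^{-1}$$
satisfies the hypotheses of Lemma 2.6(2) for the conjugation representation on $\operatorname{End}W$. So $F$ equals a fixed nonempty set $F_0$ almost everywhere, and in particular on a dense set. By upper semicontinuity, $F_0\subset F(e,x)=\mathcal P(x,w)$ for *every* $x$. Choose $P\in F_0$.

Since $P$ occurs at every starting point, we may concatenate $k$ curves that realize it. This gives $P^k\in\mathcal P(x,kw)$. Let $m=\lfloor\varepsilon/|w|\rfloor$. By (3), $\|P^k-I\|\le\frac12$ for $0\le k\le m$. The average $R=(I+P+\dots+P^{m-1})/m$ is therefore within $\frac12$ of $I$, so $\|R^{-1}\|\le2$. Consequently
$$\|P-I\|=\frac1m\,\|(P^m-I)R^{-1}\|\le\frac1m\le\frac{2|w|}{\varepsilon}.\qquad\square$$

*Proof of Proposition* 2.8. We first show that $\psi$ is Lipschitz. Work near a point of $M$, in a smooth chart and a smooth trivialization of $E$, so that $\varphi$ and $\psi$ are matrix valued functions. For a small weight vector $w$, Lemma 2.9 provides a curve from any $x$ to a point $x'$ with
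$$x'=x+\varphi(x)w+o(|w|),\qquad \psi(x')=\psi(x)+O(|w|), \tag{4}$$
uniformly in $x$. The first estimate holds because $\varphi$ is continuous. For the second, the transport matrix $\Pi$ in the smooth trivialization is $I+O(|w|)$, because the Christoffel symbols are bounded, and $\psi(x')=\Pi\,\psi(x)P^{-1}$.

Given $x$ and $y$ sufficiently close, write $\varphi(x)^{-1}(y-x)$ as the sum of its weight components. Starting from $x$, apply (4) to each component in turn. We arrive at a point $x_1$ with
$$|x_1-y|\le\tfrac12|x-y|,\qquad \|\psi(x_1)-\psi(x)\|\le C|x-y|.$$
Repeating this from $x_1$ produces a sequence $x_k\to y$. Summing a geometric series and using the continuity of $\psi$, we get $\|\psi(y)-\psi(x)\|\le2C|x-y|$.

By Rademacher's theorem, $\psi$ is differentiable almost everywhere. The set where it is differentiable is Borel and $H$-invariant. On this set define $B(x)\in U$ by
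$$(\nabla_{X_v}\psi)(x)=\psi(x)\,B(x)(v),$$
and put $B=0$ elsewhere. Since $\nabla$ is invariant and the framings are equivariant, $B(hx)=\tau(h)B(x)$. By Lemma 2.6(3), $B$ is constant almost everywhere.

Now $\varphi$, $\psi$ and the Christoffel symbols are Hölder. So the partial derivatives of the Lipschitz function $\psi$ agree almost everywhere with Hölder functions, and the proposition follows. □

2.4. *Higher derivatives.*

*Proof of Theorem* 2.3. We show by induction on $k$ that every Hölder equivariant framing of every $H$-bundle is $C^k$. This is clear for $k=0$. Assume it for $k$, and let $E$ and $\psi$ be as above.

The bundle $J^1E$ of $1$-jets of sections of $E$ is an $H$-bundle, and there is an equivariant exact sequence
$$0\to\operatorname{Hom}(TM,E)\to J^1E\to E\to0.$$
By Proposition 2.8, the formula
$$\psi^1(x)(w,\beta)=j^1_x(\psi w)+\psi(x)\,\beta\,\varphi(x)^{-1},\qquad (w,\beta)\in W\oplus\operatorname{Hom}(V,W),$$
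defines a Hölder framing of $J^1E$. It is equivariant for the natural representation of $G$ on $W\oplus\operatorname{Hom}(V,W)$, since $h$ carries the section $\psi w$ to the section $\psi\sigma(h)w$. By the inductive hypothesis $\psi^1$ is $C^k$. Hence the $1$-jet of $\psi$ is $C^k$, and $\psi$ is $C^{k+1}$. □

**COROLLARY 2.10.** *If $TM$ has a Hölder equivariant framing, then the action of $H$ is $C^\infty$ conjugate to an affine algebraic action.*

*Proof.* By Theorem 2.3 the fields $X_v$ are smooth, and $h_*X_v=X_{\pi(h)v}$. Write
$$[X_v,X_{v'}](x)=\varphi(x)\,B(x)(v,v').$$
The map $B:M\to\operatorname{Hom}(V\otimes V,V)$ is continuous and equivariant, so it is constant by Lemma 2.6(3). Thus the $X_v$ form a Lie algebra.

As $M$ is compact, this Lie algebra integrates to a left action of a connected, simply connected Lie group $L$. The fields frame $TM$, so the action is transitive and the stabilizer $\Lambda$ of any chosen base point is discrete. The orbit map $L/\Lambda\to M$ is a diffeomorphism which identifies the right invariant vector fields with the $X_v$. The group $H$ preserves this space of fields. □

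## 3. Applications to semisimple groups and their lattices

It remains to construct a Hölder equivariant framing of the tangent bundle. We keep the standing assumptions of Section 2.1 and put $n=\dim M$. The action is ergodic, so Theorem 2.4 applies to the derivative cocycle, read in a Borel orthonormal framing. It gives measurable frames $\varphi_0(x):\mathbb R^n\to T_xM$ with
$$Dh\,\varphi_0(x)=\varphi_0(hx)\,\pi_0(h)\,\kappa(h,x) \tag{5}$$
for each $h$ and almost every $x$. Here $\pi_0$ is a representation of $G$, and $\kappa$ takes values in a compact group $K$ commuting with $\pi_0(G)$.

3.1. *Trellised actions.*

*Definition* 3.1. An action is *trellised* with respect to $A$ if there are $A$-invariant one dimensional foliations, with $C^\infty$ leaves depending Hölder continuously on the point in the $C^\infty$ topology, such that $TM$ is the direct sum of their tangent lines and the tangent spaces of the $A$ orbits.

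A basis of the Lie algebra of $A$ splits the last summand into invariant lines as well. So
$$TM=\ell_1\oplus\dots\oplus\ell_n,$$
where the $\ell_i$ are $A$-invariant Hölder line fields. This is all we shall use.

**PROPOSITION 3.2.** *Let $H=G$, and suppose that $TM$ is a direct sum of oriented $A$-invariant Hölder line fields $\ell_i$. Then $TM$ has a Hölder equivariant framing.*

*Proof.* We first remove $\kappa$ from (5). Give $\mathbb R^n$ a $K$-invariant inner product, and fix a full $a\in A$. Let $b_i(x)$ be the unit vector such that $\varphi_0(x)b_i(x)$ is a positive vector in $\ell_i(x)$. Since $A$ is connected it preserves the orientations, so $b_i(ax)$ is a positive multiple of $\pi_0(a)\kappa(a,x)b_i(x)$.

Decompose $b_i(x)$ along the eigenspaces of $\pi_0(a)$, which $K$ preserves. When $x$ is replaced by $ax$, the ratio of the norms of two nonzero components is multiplied by a constant different from $1$. By Poincaré recurrence, for almost every $x$ there is only one nonzero component. Hence
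$$b_i(ax)=\kappa(a,x)\,b_i(x).$$
This says that $a$ fixes $b_i$ in the unitary representation of $G$ on $L^2(M,\mathbb C^n)$ given by $(g\cdot s)(gx)=\kappa(g,x)s(x)$. By Lemma 2.6(1), all of $G$ fixes $b_i$. So the invertible matrix $b=(b_1,\dots,b_n)$ satisfies $b(gx)=\kappa(g,x)b(x)$.

Since $\kappa$ commutes with $\pi_0(G)$, the representation $b(x)^{-1}\pi_0(\cdot)\,b(x)$ is a $G$-invariant function of $x$. By ergodicity it equals a fixed representation $\pi$ almost everywhere. For $\varphi=\varphi_0b$, Equation (5) becomes
$$Dg\,\varphi(x)=\varphi_0(gx)\,\pi_0(g)\,b(gx)=\varphi(gx)\,\pi(g). \tag{6}$$

Next we show that $\varphi$ is Hölder. Let $\xi_i$ be the positive unit vector field along $\ell_i$ for a smooth Riemannian metric. The $i$-th vector of the frame $\varphi$ is $e^{u_i}\xi_i$ for a measurable function $u_i$. Let $m(g,x)$ be the matrix of $Dg$ in the framing $(\xi_i)$; it is locally Hölder in $(g,x)$. The diagonal entries in (6) give
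$$m_{ii}(g,x)=\pi_{ii}(g)\,e^{u_i(gx)-u_i(x)}.$$
For $g$ near the identity, both $m_{ii}$ and $\pi_{ii}$ are close to $1$. So $u_i(gx)-u_i(x)$ is given there by a Hölder function of $(g,x)$. Such $g$ generate $G$, and therefore Lemma 2.5 applies with trivial $\tau$. Thus the $u_i$, and with them $\varphi$, are Hölder after a change on a null set. By continuity (6) then holds everywhere. □

*Proof of Theorem* 1.2. Let $M'$ be a finite cover of $M$ on which all the $\ell_i$ are orientable. The action lifts to an action of the universal cover $\widetilde G$ on $M'$, which is again Anosov and volume-preserving. The kernel of $\widetilde G\to G$ acts by deck transformations, so the lifted action factors through a finite cover of $G$. Now apply Proposition 3.2 and Corollary 2.10. □

3.2. *Cartan lattice actions.*

*Definition* 3.3. An action of $\Gamma$ on $M$ is *Cartan* if there are $\gamma_1,\dots,\gamma_n\in\Gamma$, acting as commuting Anosov diffeomorphisms, such that each $\gamma_i$ has a one dimensional strongest stable bundle $\ell_i$ and $TM=\ell_1\oplus\dots\oplus\ell_n$.

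The strongest stable bundle is the most contracted bundle of a dominated splitting. It is Hölder [1], and its nonzero vectors are exactly those with the least forward Lyapunov exponent.

**PROPOSITION 3.4.** *Let $H=\Gamma$ be a lattice, and suppose that the action is Cartan. Then the action of a finite index subgroup $\Gamma_0$ lifts to a finite cover $M'$ so that $TM'$ has a Hölder equivariant framing.*

*Proof.* Let $V_i$ be the sum of the generalized eigenspaces of $\pi_0(\gamma_i)$ with eigenvalues of least modulus. By Oseledec's theorem, for almost every $x$ we may compute Lyapunov exponents along the return times to a set where $\varphi_0^{\pm1}$ is bounded. Equation (5) then gives $\ell_i(x)=\varphi_0(x)V_i$. So the $V_i$ are independent lines, and we choose a basis $e_i\in V_i$.

The compact group $K$ commutes with every $\pi_0(\gamma_i)$. In this basis it therefore consists of diagonal matrices with entries $\pm1$. The diffeomorphism $f=\gamma_1$ commutes with each $\gamma_i$, so it preserves each $\ell_i$. Hence $\pi_0(f)$ is diagonal too, and $u_i=\log\|\varphi_0e_i\|$ satisfies
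$$u_i(fx)-u_i(x)=\log\|Df|_{\ell_i(x)}\|-\log|\pi_0(f)_{ii}|. \tag{7}$$
By Lemma 2.5, applied to the action of $\mathbb Z$ generated by $f$, we may take $u_i$ to be Hölder.

It remains to choose the signs. Let $\widehat M$ be the set of frames $p:\mathbb R^n\to T_xM$, $x\in M$, such that $pe_i\in\ell_i(x)$ and $\|pe_i\|=e^{u_i(x)}$ for all $i$. It is a possibly disconnected $2^n$-sheeted cover of $M$, and we lift the smooth structure and the volume to it. Let $\Gamma$ act on the frame bundle of $M$ by
$$\gamma*p=D\gamma\circ p\circ\pi_0(\gamma)^{-1}.$$
By (7), $f$ preserves $\widehat M$. By (5), the set
$$\Sigma=\{\varphi_0(x)k: x\in M,\ k\in K\},$$
which has positive measure in $\widehat M$, is $\Gamma$-invariant up to null sets.

A power of $f$ preserves each component of $\widehat M$, and is ergodic on it by Lemma 2.5. So $\Sigma$ agrees almost everywhere with a union of components, and by continuity $\Gamma$ preserves this union. Let $M'$ be one of these components and $\Gamma_0$ its stabilizer. The action of $\Gamma_0$ on $M'$ covers its action on $M$, so it is smooth. The tautological framing $\varphi(p)=p$ of $TM'$ is Hölder. It is equivariant, with representation $\pi_0$, by the definition of $*$. □

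*Proof of Theorem* 1.3. Let $Z$ be the kernel of the universal covering $\widetilde G\to G$. The preimage of $\Gamma$ is a finitely generated lattice in $\widetilde G$, and we apply Proposition 3.4 to it.

By (5), $\pi_0(Z)$ lies in the finite group $K$. By Selberg's lemma [17] we may shrink $\Gamma_0$ so that $\pi_0(\Gamma_0)$ is torsion free. Then $Z\cap\Gamma_0$ lies in the kernel of $\pi_0$ and acts trivially on $M'$. So the action on $M'$ is one of a finite index subgroup of $\Gamma$ itself.

The group $\Gamma_0$ contains a power $f^k$, so its action is Anosov. By Corollary 2.10 it is affine algebraic on $M'=L/\Lambda$. The element $f^k$ acts on the Lie algebra $\{X_v\}$ by an automorphism, which has no eigenvalue of modulus one because $f^k$ is Anosov. A finite dimensional Lie algebra with an automorphism having no root of unity as an eigenvalue is nilpotent [10]. Hence $L$ is nilpotent, and it is the Malcev completion of $\Lambda=\pi_1(M')$.

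By Proposition 3.5 below, after shrinking $\Gamma_0$ again we may assume that it fixes a point. Take this as the base point in Corollary 2.10. Each element of $\Gamma_0$ then lifts to a diffeomorphism of $L$ which fixes $e$ and preserves the space of right invariant vector fields. Such a map is an automorphism of $L$, and it extends the induced automorphism of $\pi_1(M')$. This is the standard action. □

The last fact is known (see [9]). We include its short proof.

**PROPOSITION 3.5.** *An affine algebraic action of a lattice $\Gamma\subset\widetilde G$ on a compact nilmanifold $L/\Lambda$ has a finite orbit.*

*Proof.* We use induction on $\dim L$, the case of a point being trivial. Each element acts by an automorphism preserving $\Lambda$, followed by a left translation. So the action descends to the torus $\mathbb T=L/[L,L]\Lambda\cong\mathbb R^d/\mathbb Z^d$, where $d\ge1$ [17]. There it has the form
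$$\gamma t=\tau(\gamma)t+c(\gamma),\qquad c\in Z^1(\Gamma,\mathbb T).$$

Since $\Gamma$ is finitely generated, $Z^1(\Gamma,\mathbb T)$ is a compact abelian Lie group with Lie algebra $Z^1(\Gamma,\mathbb R^d)$. Equation (1), with $S$ a point, shows that every real cocycle is a coboundary. Hence the identity component of $Z^1(\Gamma,\mathbb T)$ consists of coboundaries. So there are $m\ge1$ and $t_0\in\mathbb T$ with $mc(\gamma)=t_0-\tau(\gamma)t_0$ for all $\gamma$.

The finite set $\{t:mt=t_0\}$ is then invariant. A finite index subgroup fixes one of its points and acts affinely on the fiber over that point. This fiber is a compact nilmanifold of the group $[L,L]$, so the inductive hypothesis applies. □
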